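\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\bT}{\mathbb T}\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\bM}{\mathbf M}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}\newcommand{\fm}{\mathfrak m}\newcommand{\fv}{\mathfrak v}

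\begin{document}
\title{A higher rank Euler system for an elliptic curve over a totally real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a modular elliptic curve over a totally real field $F$. For an ordinary prime $p$ satisfying certain hypotheses, we construct an Euler system of rank $[F:\Q]$ for the $p$-adic Tate module of $E$ whose image at $p$ is the collection of $p$-adic $L$-functions of $E$. This is the analogue over $F$ of Kato's Euler system predicted by Perrin-Riou. The main step converts Wan's lower bounds for Selmer groups, taken over all tame cyclic $p$-extensions of $F$, into an equivariant upper bound.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Perrin-Riou predicted in \cite{PR} that the $p$-adic $L$-functions of a motive come from an Euler system in an exterior power of its Galois cohomology. For an elliptic curve over a totally real field of degree $d$, the expected rank is $d$. When $d=1$, such a system was found by Kato \cite{Kato}. His construction starts from modular units, which Hilbert modular varieties of dimension $d>1$ do not have.

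For the multiplicative group over a totally real field, Sakamoto \cite{Sa} obtained the predicted system from an equivariant upper bound for Iwasawa modules. For elliptic curves, upper bounds are usually \emph{deduced from} an Euler system, so his argument lacks its input. In this paper, we prove the required bound without an Euler system, and we obtain the analogue of Kato's system in arbitrary degree.

We first fix the setting. Let $F$ be a totally real field of degree $d$, and let $E/F$ be a modular elliptic curve of conductor $\fn$ without complex multiplication. If $d$ is odd, we assume throughout that $E$ has multiplicative reduction at some prime $\fv$ which is unramified over $\Q$. Let $p\ge5$ be a prime and put $T:=T_pE$. Consider the following conditions.
\begin{itemize}
\item[(H.1)] $p$ is unramified in $F$. At every $\fp\mid p$, the curve $E$ has good ordinary reduction and $p\nmid\#E(\cO_F/\fp)$.
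\item[(H.2)] The map $G_F\to{\rm Aut}(T)$ is surjective.
\item[(H.3)] For every $v\mid\fn$ we have $p\nmid Nv^2-1$, and $p\nmid\ord_v(j_E)$ if $\ord_v(j_E)<0$.
\item[(H.4)] The root number of $E/F$ is $+1$.
\end{itemize}

Assume (H.1). Let $F_\infty/F$ be the cyclotomic $\Z_p$-extension, $\Gamma$ its Galois group, and $\Lambda:=\Z_p[[\Gamma]]$. Let $\cK$ be the maximal abelian pro-$p$ extension of $F$ unramified at $p\fn$. For a finite subextension $K$ of $\cK/F$, put
\[
\Lambda_K:=\Lambda[\Gal(K/F)],\qquad \bT_K:=T\otimes_{\Z_p}\Lambda_K,\qquad
H^1_{/f}(\bT_K):=\bigoplus_{\fp\mid p}H^1(F_\fp,\bT_K^-).
\]
Here $G_F$ acts on $\Lambda_K$ by the inverse of the tautological character, and $\bT_K^-$ is induced by the unramified quotient $T^-$ of $T$ at $\fp$. The modules $H^1_{/f}(\bT_K)$ are free of rank $d$ and compatible with base change \cite[Corollary A.4]{Sa}. Fix an isomorphism
\begin{equation}\label{eq:col}
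\varprojlim_K H^1_{/f}(\bT_K)\xrightarrow{\ \sim\ }\varprojlim_K\Lambda_K^d ,
\end{equation}
for example one given by Coleman maps. It defines homomorphisms
\[
{\rm Col}_K\colon{\bigcap}^d_{\Lambda_K}H^1(F,\bT_K)\longrightarrow{\bigcap}^d_{\Lambda_K}H^1_{/f}(\bT_K)=\Lambda_K .
\]

Modular symbols provide $p$-adic $L$-functions $L_K\in\Lambda_K$. They interpolate the values $L(E,\omega^{-1},1)$ for the finite order characters $\omega$ of $\Gal(KF_\infty/F)$; see \S\ref{sec:L}. Our last condition says that the $\mu$-invariants over $F$ vanish.
\begin{itemize}
\item[(H.5)] $L_F\notin p\Lambda$, and $\Sel_{p^\infty}(E/F_\infty)[p]$ is finite.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\rm(H.1)--(H.5)}. Then there is a unique Euler system $(c_K)_K$ of rank $d$ for $T$ such that ${\rm Col}_K(c_K)=L_K$ for every $K$.
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose that $L(E/F,1)\ne0$. Then the conclusion of Theorem \ref{thm:main} holds for all but finitely many primes $p$ satisfying {\rm(H.1)}.
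\end{corollary}

By \cite{Se81}, condition (H.1) holds for a subset of relative density one of the primes that split completely in $F$.

Theorem \ref{thm:main} will follow, by the method of \cite{Sa}, once we know that the determinant of the Selmer complex of $\bT_K$ divides $L_K$ (Theorem \ref{thm:div}). Our automorphic input is the divisibility of Wan \cite{Wan}, which extends that of Skinner--Urban \cite{SU}. It points in the opposite direction. Moreover, applied over the field cut out by a character $\psi$, it only concerns a product over all powers of $\psi$, for both $E$ and a quadratic twist of $E$. We proceed in three steps.
\begin{enumerate}
\item We deform $\psi$ along a tame character that imitates the cyclotomic character on finitely many Frobenius elements. Most zeros of the $p$-adic $L$-function then move at a known speed, and this distinguishes $\psi$ from its other powers (\S\ref{sec:sep}).
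\item We make two such deformations and arrange that the unwanted factors are coprime. It follows that the ratio of the analytic to the algebraic $p$-adic $L$-function has a number of poles bounded independently of $\psi$ (\S\ref{sec:bdd}).
\item Using Kolyvagin primes, we show that such a uniform bound forces the number of poles to be zero (\S\ref{sec:none}).
\end{enumerate}

\begin{remark}
For $d=2$, Loeffler--Zerbes \cite{LZ} proved an upper bound in the cyclotomic main conjecture, under technical hypotheses, with a rank one Euler system for ${\rm GSp}_4$. Over $\Q$, Kataoka \cite{Kataoka} obtained equivariant bounds from Kato's classes. Burns--Sano \cite{BS} construct higher rank systems algebraically, without a relation to $L$-values. Rank two systems attached to known geometric classes are studied in \cite{BL,CS}. We know of no earlier construction as in Theorem \ref{thm:main} for non-CM curves in arbitrary degree.

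Several of our tools are borrowed. Limits over auxiliary primes go back to Taylor--Wiles patching and appear in Iwasawa theory in \cite{Sw,KN}. Silent primes are from \cite{MR18}, and the choice of primes in Step (3) follows \cite{MR04}. Step (1) is modelled on Chebotarev's device of crossing with a cyclotomic field. Proposition \ref{prop:rec} is a reciprocity law of R\'edei type.
\end{remark}

\begin{remark}
As in \cite{Sa}, the classes are constructed $p$-adically and over pro-$p$ extensions; we do not show that they are motivic. Supersingular primes and root number $-1$ are not treated. Theorem \ref{thm:main} does allow positive even rank.
\end{remark}

\subsection{Notation}
For an $R$-module $M$ we put $M^*:=\Hom_R(M,R)$ and ${\bigcap}^d_RM:=({\bigwedge}^d_RM^*)^*$. The Pontryagin dual is $M^\vee$. We fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$, and normalize $\ord$ by $\ord(p)=1$. The letter $\cO$ denotes the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$.

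We fix a topological generator $t$ of $\Gamma$ and view $\cO[[\Gamma]]=\cO[[t-1]]$ as a ring of functions on the disc $\ord(t-1)>0$. Zeros and poles are taken in this disc and counted with multiplicity. The character of $\Gamma$ sending $t$ to $\alpha$ is $\kappa_\alpha$. For each prime $\fq\nmid p\fn$ we fix an arithmetic Frobenius element $\sigma_\fq\in G_F$. Its image in $\Gamma$ is $t^{d_\fq}$ with $d_\fq\in\Z_p\setminus\{0\}$.

Conditions (H.1)--(H.5) are in force until the proof of Corollary \ref{cor:main}.

\section{$p$-adic $L$-functions and Selmer complexes}

In this section, we introduce the two collections of elements that will be compared, and we state Wan's theorem.

The letter $S$ always denotes a finite set of primes of $F$ not dividing $p\fn$. Let $\cG_S$ be the Galois group of the maximal subextension of $\cK/F$ unramified outside $S$. It is finite, and we put $\Lambda_S:=\Lambda[\cG_S]$. A character $\psi\colon\cG_S\to\cO^\times$ sends $f\in\Lambda_S$ to an element $f(\psi)\in\cO[[\Gamma]]$. Let $S(K)$ be the set of primes ramified in $K/F$, and put
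\[
P_\fq(X):=1-a_\fq(E)N\fq^{-1}X+N\fq^{-1}X^2 .
\]

\begin{definition}
An \emph{Euler system of rank $d$} for $T$ is a collection of elements $c_K\in{\bigcap}^d_{\Lambda_K}H^1(F,\bT_K)$ such that, for $K\subseteq K'$, the transition map of \cite[Lemma 2.5]{Sa} sends $c_{K'}$ to
\[
\prod_{\fq\in S(K')\setminus S(K)}P_\fq(\sigma_\fq^{-1})\cdot c_K .
\]
\end{definition}

This is the definition in \cite{Sa}, with the Euler factors of \cite{Ru}. Recall that all classes in $H^1(F,\bT_K)$ are unramified outside $p$ \cite[Appendix B.3]{Ru}.

\subsection{Mazur--Tate elements}\label{sec:L}
We use the following facts from \cite[\S\S1--2]{BG}. There are a period $\Omega_E\in\mathbb C^\times$, independent of $p$, and elements $\Theta_\fm\in\Z[\frac12][{\rm Cl}_F(\fm)]$ for the ideals $\fm$ prime to $\fn$, such that
\[
\omega(\Theta_\fm)=G(\omega)L(E,\omega^{-1},1)/\Omega_E
\]
for primitive $\omega$, where $G(\omega)$ is the Gauss sum. They satisfy the norm relations of Mazur and Tate.

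Stabilizing with the unit roots $\alpha_\fp$ in the usual way gives elements $\Theta_S\in\Lambda_S$. For $\fq\notin S$, the image of $\Theta_{S\cup\{\fq\}}$ in $\Lambda_S$ is $(a_\fq(E)-\sigma_\fq-\sigma_\fq^{-1})\Theta_S$. If $\omega$ is a finite order character of $\cG_S\times\Gamma$, of conductor $\mathfrak f$ and ramified at all of $S$, then
\[
\omega(\Theta_S)=\prod_{\fp\mid p}\alpha_\fp^{-\ord_\fp\mathfrak f}\Bigl(1-\frac{\omega(\fp)}{\alpha_\fp}\Bigr)\Bigl(1-\frac{\omega^{-1}(\fp)}{\alpha_\fp}\Bigr)\cdot G(\omega)\frac{L(E,\omega^{-1},1)}{\Omega_E},
\]
with $\omega^{\pm1}(\fp)=0$ when $\fp\mid\mathfrak f$.

Let $e_\fq\in\Q[\cG_S]$ be the idempotent of the inertia group at $\fq$. That group has order dividing $N\fq-1$, so we may define
\[
L_S:=\prod_{\fq\in S}(-N\fq\,\sigma_\fq)^{-1}\sum_{S_0\subseteq S}\Theta_{S_0}\prod_{\fq\in S\setminus S_0}(1-N\fq)\sigma_\fq e_\fq\ \in\Lambda_S .
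\]
This is independent of the lifts of the $\Theta_{S_0}$ to $\Lambda_S$. Let $L_K$ be the image of $L_{S(K)}$ in $\Lambda_K$.

\begin{lemma}\label{lem:euler}
For $S\subseteq S'$, the image of $L_{S'}$ in $\Lambda_S$ is $L_S\prod_{\fq\in S'\setminus S}P_\fq(\sigma_\fq^{-1})$.
\end{lemma}
\begin{proof}
We have $a_\fq(E)-\sigma_\fq-\sigma_\fq^{-1}+(1-N\fq)\sigma_\fq=-N\fq\,\sigma_\fq P_\fq(\sigma_\fq^{-1})$. So if $S_1$ is the set of primes of $S$ at which a character $\omega$ ramifies, then
\[
\omega(L_S)=\omega(\Theta_{S_1})\prod_{\fq\in S_1}(-N\fq\,\omega(\sigma_\fq))^{-1}\prod_{\fq\in S\setminus S_1}P_\fq(\omega(\sigma_\fq)^{-1}).
\]
The lemma follows by comparing this formula for $S$ and $S'$.
\end{proof}

\subsection{Selmer complexes}
\begin{definition}
A quadratic character $\chi$ of $G_F$, with fixed field $F_\chi$, is \emph{admissible} if
\begin{itemize}
\item $F_\chi$ is totally imaginary, and $F_\chi/F$ is ramified at some finite prime,
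\item $\fv$ is inert in $F_\chi$ (when $d$ is odd), and all other primes which divide $2p\fn$ or are ramified over $\Q$ split in $F_\chi$,
\item $L(E^\chi/F,1)\neq0$.
\end{itemize}
A prime $\fl\nmid p\fn$ is \emph{silent} if $\sigma_\fl$ acts on $E[p]$ as $-1$.
\end{definition}

\begin{lemma}\label{lem:chi}
For any $S$, there are infinitely many admissible $\chi$ such that $S$ splits in $F_\chi$. For each of them $\Sel_{p^\infty}(E^\chi/F)$ is finite. The $\F_p$-dimensions of $\Sel_p(E^\chi/F)$ and $\Sel_p(E/F)$ are even.
\end{lemma}
\begin{proof}
The local conditions imply that $E$ and $E^\chi$ have the same root number. Hence the first claim follows from (H.4) and \cite[Theorem B]{FH}. The second is proved in \cite{N12}, and it gives the parity for $E^\chi$ by the Cassels--Tate pairing. For $E$ we use in addition the $p$-parity theorem for non-CM curves over totally real fields \cite{N13}.
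\end{proof}

Let $\chi$ be trivial or admissible, and suppose that $S$ splits in $F_\chi$. For a finite $\Lambda_S$-module $R$, put $W_R:=T\otimes\chi\otimes R$, with the inverse tautological action on $R$, and put $W_R^\dagger:=\Hom(W_R,\mu_{p^\infty})$. All local cohomology of $W_R$ vanishes at primes dividing $\fn$ (by (H.3)), at primes ramified in $F_\chi$, and at silent primes split in $F_\chi$.

Let $\Sel_S(W_R)\subseteq H^1(F,W_R)$ consist of the classes which are unramified outside $S$ and $p$ and vanish in $H^1(F_\fp,W_R^-)$ for all $\fp\mid p$. Let $\Sel^\dagger_S(W_R^\dagger)$ be the dual Selmer group. Its classes are locally trivial at $S$. By (H.1), for $R=\F_p$ and $S$ consisting of silent primes, both groups equal $\Sel_p(E^\chi/F)$.

\begin{proposition}\label{prop:complex}
There is a square matrix $\bM_S^\chi$, with entries in the maximal ideal of $\Lambda_S$ and determinant $A^\chi_S$, with the following properties.
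\begin{itemize}
\item[(i)] Functorially in $R$, we have $\Sel_S(W_R)=\ker(\bM_S^\chi\otimes R)$ and an exact sequence
\[
0\to\Sel_S^\dagger(W_R^\dagger)^\vee\to\coker(\bM_S^\chi\otimes R)\to\bigoplus_{\fq\in S}H^2(F_\fq,W_R)\to0 .
\]
\item[(ii)] If $S'\supseteq S$ splits in $F_\chi$, the image of $A^\chi_{S'}$ in $\Lambda_S$ is $A_S^\chi\prod_{\fq\in S'\setminus S}P_\fq(\sigma_\fq^{-1})$ up to a unit. If $S'\setminus S$ consists of silent primes, we may choose $\bM_{S'}^\chi$ to lift $\bM_S^\chi$.
\end{itemize}
\end{proposition}
\begin{proof}
This is the formalism of \cite{N06}. Let $\Sigma$ consist of $S$, the places dividing $p\fn\infty$, and those ramified in $F_\chi$. For $W=T\otimes\chi\otimes\Lambda_S$, consider
\[
{\rm Cone}\Bigl({\bf R}\Gamma(G_{F,\Sigma},W)\to\bigoplus_{\fp\mid p}{\bf R}\Gamma(F_\fp,W^-)\Bigr)[-1].
\]
This complex is perfect and commutes with base change. By (H.1) and (H.2), its residual cohomology lies in degrees $1$ and $2$. Its Euler characteristic is $d-d=0$. Let $\bM_S^\chi$ be the differential of a minimal representative. Then (i) is Poitou--Tate duality. Adding $\fq$ to $\Sigma$ extends the complex by $[W(-1)\xrightarrow{1-\sigma_\fq}W(-1)]$. This has determinant $P_\fq(\sigma_\fq^{-1})$ and is acyclic for silent $\fq$, which gives (ii).
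\end{proof}

We omit $\chi$ when it is trivial. The size of $\bM^\chi_S$ is at most $\dim\Sel_p(E^\chi/F)+2\#S$. The image $A_F^\chi\in\Lambda$ of $A_\emptyset^\chi$ is a characteristic series of $\Sel_{p^\infty}(E^\chi/F_\infty)^\vee$. For admissible $\chi$ it is nonzero, by Lemma \ref{lem:chi}.

By (H.5), $L_F$ and $A_F$ are nonzero modulo $p$. Let $\lambda$ and $\lambda'$ be their Weierstrass degrees. The series $P_S(t):=\prod_{\fq\in S}P_\fq(t^{-d_\fq})$ is also nonzero modulo $p$; let $e_S$ be its Weierstrass degree. Since $\psi\equiv1\pmod\varpi$, the Euler relations show that
\begin{equation}\label{eq:deg}
L_S(\psi),\ A_S(\psi)\ \text{ are nonzero modulo $\varpi$, of Weierstrass degrees }\ \lambda+e_S,\ \lambda'+e_S .
\end{equation}

\subsection{Wan's divisibility}
\begin{theorem}[Wan]\label{thm:wan}
Let $K$ be a totally real field in which $p\geq5$ is unramified. Let $E'/K$ be a modular elliptic curve of conductor $\mathfrak N$ with good ordinary reduction above $p$, and let $M/K$ be a CM quadratic extension. Suppose that
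\begin{itemize}
\item $M$ is not contained in the narrow Hilbert class field of $K$, and the primes of $K$ which divide $p$ or are ramified over $\Q$ split in $M$,
\item $\mathfrak N=\mathfrak N^+\mathfrak N^-$, where $\mathfrak N^+$ is a product of split primes and $\mathfrak N^-$ is a squarefree product of inert primes at which $E'[p]$ ramifies, their number being congruent to $[K:\Q]$ modulo $2$,
\item $E'[p]$ is absolutely irreducible over $M(\mu_p)$ and has a minimal modular lifting, and $Nv\not\equiv-1\pmod p$ for all $v\mid\mathfrak N$.
\end{itemize}
Then, after inverting $p$, the cyclotomic $p$-adic $L$-function of $E'/M$ divides a characteristic series of $\Sel_{p^\infty}(E'/M^{\rm cyc})^\vee$. The latter is taken to be $0$ if the module is not torsion.
\end{theorem}

This is \cite[Theorem 3]{Wan}, specialized to weight two and to the cyclotomic line by means of Fitting ideals as in \cite[\S3]{SU}. See also \cite[\S3]{BCS}, where the hypotheses are discussed. We only need the following consequence.

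\begin{corollary}\label{cor:wan}
Let $\chi$ be admissible, let $S$ split in $F_\chi$, and let $\psi$ be a character of $\cG_S$ with $\psi^{p^n}=1$. Then, in $\cO[[\Gamma]]$,
\[
L_S(\psi)\ \Big|\ \prod_{j\in\Z/p^n}A_S(\psi^j)A_S^\chi(\psi^j).
\]
\end{corollary}
\begin{proof}
By the Euler relations, we may assume that $\psi$ ramifies at all of $S$. Let $K$ be the field cut out by $\psi$, and put $M=KF_\chi$. The extension $K/F$ is cyclic of odd degree and unramified at $p\fn$, and its ramified primes split in $F_\chi$. Hence $E/K$ is modular and the first two conditions of Theorem \ref{thm:wan} hold. The third follows from (H.2) and (H.3), as $E/K$ is itself a minimal lifting.

Compare values at the nontrivial finite order characters of $\Gamma$, using the inductivity of $L$-functions and Gauss sums. One finds that, up to a nonzero constant and an element of $\Gamma$, the $p$-adic $L$-function of $E/M$ is the product of the primitive $p$-adic $L$-functions of $E$ and $E^\chi$ twisted by the characters of $\Gal(K/F)$. One factor is $L_S(\psi)$.

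On the other side, decompose the dual Selmer group according to the characters of $\Gal(M/F)$, after inverting $p$. By Proposition \ref{prop:complex}(i), its characteristic series divides the displayed product. (The convention for the action of $\Gamma$ is immaterial, by the functional equation for $E/M$.) Finally, \eqref{eq:deg} shows that we need not invert $p$.
\end{proof}

\section{Auxiliary primes}

In this section, we construct the tame characters along which we will deform.

Let $F^{\rm sol}$ be the maximal prosolvable extension of $F$. Since ${\rm SL}_2(\Z_p)$ is topologically perfect, (H.2) shows that $G_{F^{\rm sol}}$ maps onto it. Let $H$ be the kernel. Choose $\tau\in G_{F^{\rm sol}}$ acting on $T$ as $-1$ and generating a pro-$2$ group. Then $\tau$ is central in $G_F/H$.

Let $W$ be a twist of $T$ by a character, or a quotient of such a twist. Each class in $H^1(F,W)$ has a unique cocycle $c$ with $c(\tau)=0$, and we always use this one. If $c$ vanishes on $H$, then $c(g)=c(g\tau)=c(\tau g)=-c(g)$, so $c=0$. We will use this in the following form.
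\begin{itemize}
\item[$(*)$] Let the $W_i$ be finitely many pairwise non-isomorphic, absolutely irreducible such twists over a field, and let the $N_i$ be finite dimensional spaces of such cocycles. Then the image of $H$ spans $\bigoplus_i\Hom(N_i,W_i)$.
\end{itemize}
Indeed, the span is a subrepresentation. If it were proper, some nonzero element of some $N_i$ would vanish on $H$.

\subsection{A reciprocity law}
\begin{lemma}\label{lem:char}
Let $k\ge1$. Let $\Sigma$ be a finite set of places containing $S$ and those dividing $p\fn\infty$, with trivial $\Sigma$-class group. Let $U$ be the group of $\Sigma$-units.
\begin{itemize}
\item[(i)] Suppose that $\fl\notin\Sigma$ splits completely in $F(\mu_{p^k},U^{1/p^k})$. Then there is a homomorphism $\varphi\colon G_F\to\Z/p^k$ which is unramified outside $\fl$, surjective on inertia at $\fl$, and zero on the decomposition groups at $\Sigma$.
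\item[(ii)] Let $\chi$ be admissible. For infinitely many silent primes $\fl$ split in $F_\chi$, there is a homomorphism $\varphi\colon G_F\to\Z/p^k$, unramified outside $\fl$, with $\varphi(\sigma_\fq)=d_\fq$ for all $\fq\in S$.
\end{itemize}
\end{lemma}
\begin{proof}
The idele class group is $(\prod_{v\in\Sigma}F_v^\times\times\prod_{v\notin\Sigma}\cO_v^\times)/U$. In (i), any surjection $(\cO_F/\fl)^\times\to\Z/p^k$ kills $U$ and so defines $\varphi$.

For (ii), we need a homomorphism $(\cO_F/\fl)^\times\to\Z/p^k$ which restricts to $-\sum_{\fq\in S}d_\fq\ord_\fq$ on $U$. Identify $\mu_{p^k}$ with $\Z/p^k$. As $p$ is odd, $U/U^{p^k}$ injects into $F(\mu_{p^k})^\times\otimes\Z/p^k$. So the given homomorphism on $U$ is the Kummer character of some $g\in G_{F(\mu_{p^k})}$. Replace $g$ by $g^{1+p^k}$ to make it trivial on $F_\chi$, and multiply it by an element of $G_{F^{\rm sol}}$ to make it $-1$ on $E[p]$. Now apply the Chebotarev density theorem.
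\end{proof}

Suppose that $R=\cO/p^m$ is a $\Lambda_S$-algebra, and put $W=W_R$. We identify $W^\dagger$ with $\Hom_R(W,R(1))$ and fix a basis of $\Z_p(1)$. For $c\in\Sel_S(W)$, $c^\dagger\in\Sel_S^\dagger(W^\dagger)$, and a finite product $z=\prod_i[g_i,h_i]$ of commutators in $H$, put
\[
\langle c,c^\dagger\rangle_z:=\sum_i\bigl(\langle c(g_i),c^\dagger(h_i)\rangle-\langle c(h_i),c^\dagger(g_i)\rangle\bigr)\in R .
\]

\begin{proposition}\label{prop:rec}
Fix $k\ge1$, two such products $z_1,z_2$, and finitely many triples $(\chi,S,R)$ as above with $m\le k$. Fix also a finite set of places $\Sigma_0$ and a finite solvable extension of $F$. Then there are distinct silent primes $\fl_1,\fl_2$ split in this extension, and homomorphisms $\varphi_1,\varphi_2$ as in Lemma \ref{lem:char}{\rm(i)} for some $\Sigma\supseteq\Sigma_0$, such that the following holds for each triple.

Let $\cO'/\cO$ be finite, $w_1,w_2\in\cO'$, and $\varphi=w_1\varphi_1+w_2\varphi_2$. Suppose that $c\in\Sel_S(W)\otimes\cO'$ lifts to a Selmer class for the twist of $W\otimes\cO'[\epsilon]/(\epsilon^2)$ by $1+\epsilon\varphi$. Then
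\[
w_1\langle c,c^\dagger\rangle_{z_1}+w_2\langle c,c^\dagger\rangle_{z_2}=0\qquad\text{for all }c^\dagger\in\Sel_S^\dagger(W^\dagger).
\]
\end{proposition}
\begin{proof}
For each of the finitely many pairs $(c,c^\dagger)$ defined over $\cO$, the class of $c\cup c^\dagger$ in $H^2(F,R(1))$ is locally trivial, hence trivial. Choose a continuous cochain $\nu$ with $d\nu=c\cup c^\dagger$. For $c$ defined over $\cO'$, we take a linear combination of these.

On $H$ we have $\nu(gh)=\nu(g)+\nu(h)-\langle c(g),c^\dagger(h)\rangle$. Hence $\nu(z_i)=-\langle c,c^\dagger\rangle_{z_i}$. On the pro-$2$ group generated by $\tau$, the cochain $\nu$ is a homomorphism, so $\nu(\tau)=0$. Therefore
\[
c(\tau z_i)=0,\qquad c^\dagger(\tau z_i)=0,\qquad\nu(\tau z_i)=-\langle c,c^\dagger\rangle_{z_i}.
\]

Let $F'/F$ be a finite Galois extension through which all the modules and cochains factor, and which contains $F(E[p])$ and the given solvable extension. Choose $\Sigma$ containing $\Sigma_0$, all the sets $S$, and the primes ramified in $F'$. Choose $\fl_i\notin\Sigma$ with Frobenius $\tau z_i$ on $F'(\mu_{p^k},U^{1/p^k})$. Scale $\varphi_i$ by a unit so that ${\rm inv}_{\fl_i}(\varphi_i\cup\nu')=\nu'({\rm Frob})$ for unramified homomorphisms $\nu'$.

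Write the lift of $c$ as $c+\epsilon c_1$. Then $dc_1=-\varphi\cup c$, so
\[
c_1\cup c^\dagger-\varphi\cup\nu
\]
is a $2$-cocycle. We compute its local invariants. At $v\in\Sigma$ we have $\varphi=0$, so $c_1$ is a local cocycle satisfying the Selmer condition. It is orthogonal to $c^\dagger$, and the invariant is zero. Outside $\Sigma\cup\{\fl_1,\fl_2\}$ everything is unramified, and the invariant is again zero. On the decomposition group at $\fl_i$ the cocycle $c^\dagger$ vanishes identically, so the invariant is $w_i\langle c,c^\dagger\rangle_{z_i}$. The invariants sum to zero.
\end{proof}

\subsection{Limits}
Fix a nonprincipal ultrafilter on the positive integers. ``For most $k$'' means for $k$ in a member of it.

A \emph{family} is a sequence $(S_k;\varphi_{1,k},\dots,\varphi_{r,k})_k$ with $\#S_k$ bounded and $\varphi_{i,k}\colon\cG_{S_k}\to\Z/p^k$. Put $\mathcal R:=\cO[[t-1,x_1-1,\dots,x_r-1]]$. If $\psi$ factors through every $\cG_{S_k}$, then $g\mapsto\psi(g)\prod_ix_i^{\varphi_{i,k}(g)}$ defines homomorphisms
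\[
\Lambda_{S_k}\longrightarrow\mathcal R/(x_1^{p^k}-1,\dots,x_r^{p^k}-1).
\]
The ring $\mathcal R$ is compact, these ideals tend to zero, and the matrices have bounded size. So the images of $L_{S_k}$, $\bM^\chi_{S_k}$ and $A^\chi_{S_k}$ have limits along the ultrafilter. We denote them by
\[
L(\psi;t,x),\qquad\bM^\chi(\psi;t,x),\qquad A^\chi(\psi;t,x).
\]
Taking limits commutes with evaluation at points $x\in\mu_{p^\infty}^r$. By compactness, divisibilities and equalities up to units pass to the limit.

\subsection{Characters imitating the cyclotomic character}
\begin{proposition}\label{prop:marker}
Let $\chi$ be admissible and let $S$ split in $F_\chi$. There are $b\in\Z_p\setminus\{0\}$ and a family $(Q_k;\beta_k)$, where $Q_k$ consists of silent primes split in $F_\chi$ and avoids $S$ and any given finite set depending on $k$, with the following properties. Put $f(t,x):=A(1;t,x)A^\chi(1;t,x)$.
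\begin{itemize}
\item[(a)] $\beta_k(\sigma_\fq)=b\,d_\fq$ for $\fq\in S$, and $\beta_k$ is surjective on inertia at some prime of $Q_k$.
\item[(b)] For every $\zeta\in\mu_{p^\infty}$, the series $f(t,\zeta)$ is nonzero.
\item[(c)] For every $a\in\Z_p\setminus\{0\}$, the series $f((1+s)^{-b},(1+s)^a)$ is nonzero in $\F_p[[s]]$.
\end{itemize}
\end{proposition}
\begin{proof}
Apply $(*)$ to $\Sel_p(E/F)$ and $\Sel_p(E^\chi/F)$. Let $\ell,\ell'$ be linear forms on one of these spaces, and let $e_1,e_2$ be a symplectic basis of the corresponding module. We can find $g,h\in H$ with $c(g)=\ell(c)e_1$ and $c(h)=\ell'(c)e_2$, and with all cocycles of the other space vanishing at $g$ and $h$. Then
\[
\langle c,c'\rangle_{[g,h]}=\ell(c)\ell'(c')+\ell'(c)\ell(c').
\]
So every pair of symmetric forms on the two spaces comes from some $z$. Both dimensions are even. Using blocks $\left(\begin{smallmatrix}w_1&w_2\\w_2&\delta w_1\end{smallmatrix}\right)$ with $\delta\in\F_p$ a nonsquare, choose $z_1,z_2$ such that $w_1\langle\,,\rangle_{z_1}+w_2\langle\,,\rangle_{z_2}$ is nondegenerate on both spaces for all $(w_1,w_2)\in\F_p^2\setminus\{0\}$.

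For each $k$, take $\varphi_{1,k},\varphi_{2,k}$ from Proposition \ref{prop:rec}, applied to the triples $(1,\emptyset,\F_p)$ and $(\chi,\emptyset,\F_p)$ with $\Sigma_0\supseteq S$. Take $\varphi_{0,k}$ from Lemma \ref{lem:char}(ii). Let $Q_k$ consist of the three primes involved. Let $\mathbf N(t,x_0,x_1,x_2)$ be the limit of $\bM\oplus\bM^\chi$ for this family and $\psi=1$, and put $\tilde f=\det\mathbf N$.

Let $w\in\Z_p^3$ be primitive with $p\mid w_0$, and put $\mathbf N_w(s):=\mathbf N(1,(1+s)^w)$. Then $\mathbf N_w(0)\equiv0\pmod p$. By Proposition \ref{prop:rec}, no nonzero residual Selmer class lifts to first order in the direction $w$. This says that $\mathbf N_w'(0)$ is invertible. It follows that
\begin{equation}\label{eq:nonzero}
\tilde f(1,(1+s)^w)\not\equiv0\pmod p,\qquad\tilde f(1,\zeta^w)\ne0\quad(1\ne\zeta\in\mu_{p^\infty}).
\end{equation}
For the second assertion, note that $\mathbf N_w(\zeta-1)/(\zeta-1)$ is invertible because $\ord(\zeta-1)<1$.

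By Lemma \ref{lem:monsky}, the set of $\mathbf a\in\Z_p^4$ with $\tilde f((1+s)^{\mathbf a})\equiv0\pmod p$ is a finite union of submodules. By \eqref{eq:nonzero}, each meets $0\times0\times\Z_p^2$ trivially, so has rank at most $2$. Choose $(b_0,b_1,b_2)\in\Z_p^3$ outside the $\Q_p$-spans of their projections to the last three coordinates, with $b_0\in p\Z_p\setminus\{0\}$ and $b_1$ a unit. Put $b=b_0$ and $\beta_k=\sum_ib_i\varphi_{i,k}$. Then (a) and (c) hold. Property (b) follows from \eqref{eq:nonzero} if $\zeta\neq1$, and from $A_FA_F^\chi\neq0$ if $\zeta=1$.
\end{proof}

\section{The equivariant divisibility}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:div}
For every $S$, the element $A_S$ divides $L_S$ in $\Lambda_S$.
\end{theorem}

For a finite order character $\psi$ of $\Gal(\cK/F)$, put $u(\psi):=L_S(\psi)/A_S(\psi)$, where $S$ contains the primes at which $\psi$ ramifies. Up to a unit of $\cO[[\Gamma]]$, this meromorphic function is independent of $S$. We will show that it has no poles.

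\subsection{Separating a character from its powers}\label{sec:sep}
Let $\psi\colon\cG_S\to\cO^\times$ be a character, and let $\chi$, $b$, $(Q_k;\beta_k)$ and $f$ be as in Proposition \ref{prop:marker}. Let $(Y_k;\varphi_{1,k},\varphi_{2,k})$ be any family such that $Y_k$ consists of silent primes split in $F_\chi$, is disjoint from $S\cup Q_k$, and satisfies $\varphi_{i,k}(\sigma_\fq)=0$ for $\fq\in S$. We form limits for the family
\[
(S\cup Q_k\cup Y_k;\ \beta_k,\varphi_{1,k},\varphi_{2,k}),
\]
with variables $x$ and $y=(y_1,y_2)$, and we write $B=AA^\chi$. By \eqref{eq:deg}, the module $\mathcal R/(L(\psi;t,x,y))$ is free of rank $\lambda+e_S$ over $\cO[[x-1,y-1]]$.

\begin{proposition}\label{prop:sep}
There is an integer $n_0$, independent of $(Y_k;\varphi_{1,k},\varphi_{2,k})$, such that multiplication by
\[
\Pi:=\prod_{\xi\in\mu_{p^{n_0}}}B(\psi;t,\xi x,y)
\]
on $\mathcal R/(L(\psi;t,x,y))$ has rank at most $\lambda$.
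\end{proposition}
\begin{proof}
We may assume $e_S>0$. Put $\rho:=\ord(\varpi)/(4(\lambda+e_S))$. Choose $n_0$ so that every $\xi\in\mu_{p^\infty}$ with $\ord(\xi^b-1)\ge\rho$ lies in $\mu_{p^{n_0}}$. By Lemma \ref{lem:generic}, applied to minors, it suffices to bound the rank at $y=\eta$, $x=\zeta$ for generic $(\eta_1,\eta_2,\zeta)$. In particular, we may take the order $p^n$ of $\zeta$ to be large in terms of $\eta$.

The Euler relations and Proposition \ref{prop:marker}(a) give, for all $j$,
\begin{equation}\label{eq:cong}
L(\psi^j;t,x,y)\equiv L_0\,P_S(tx^b),\qquad B(\psi^j;t,x,y)\equiv B_0\,P_S(tx^b)^2\pmod\varpi ,
\end{equation}
with equality if $\psi^j=1$. Here $L_0,B_0\in\mathcal R$, and $B_0(t,x,1)$ is a unit times $f(t,x)$.

\emph{Zeros near $\zeta^{-b}$.} Expand $L(\psi;t,x,y)=\sum_ia_i(x,y)(tx^b-1)^i$, and let $m$ be the least index with $\varpi\nmid a_m$. Then $e_S\le m\le\lambda+e_S$. For generic $(\eta,\zeta)$ we have $\ord a_m(\zeta,\eta)<\ord(\varpi)/2$. The Newton polygon then shows that $L(\psi;t,\zeta,\eta)$ has at least $e_S$ zeros $\alpha$ satisfying
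\begin{equation}\label{eq:near}
\ord(\alpha\zeta^b-1)\ge\rho .
\end{equation}

\emph{Claim.} For $n$ large, if $\alpha$ satisfies \eqref{eq:near} and $B(\psi^j;\alpha,\zeta^j,\eta^j)=0$, then $\zeta^{j-1}\in\mu_{p^{n_0}}$.

Suppose first that $\ord P_S(\alpha\zeta^{jb})\ge\ord(\varpi)/4$. Then $\ord(\alpha\zeta^{jb}-1)\ge\rho$. Together with \eqref{eq:near}, this gives the claim.

Otherwise \eqref{eq:cong} gives $\ord B_0(\alpha,\zeta^j,\eta^j)\ge\ord(\varpi)/2$, and we derive a contradiction. In this case
\[
\ord f(\zeta^{-b},\zeta^j)\ge\delta:=\min\{\rho,\ \ord(\eta_1-1),\ \ord(\eta_2-1)\}.
\]
Write $f\equiv(x-1)^\mu f_1\pmod p$ with $f_1(t,1)\not\equiv0\pmod p$. By Proposition \ref{prop:marker}(c), the series $f_1((1+s)^{-b},(1+s)^a)\in\F_p[[s]]$ is nonzero for every $a\in\Z_p$. Its order in $s$ is a locally constant function of $a$, and hence bounded. Therefore $\ord f_1(\zeta^{-b},\zeta^j)\to0$ as $n\to\infty$, uniformly in $j$. For large $n$ we obtain $\ord((\zeta^j-1)^\mu)\ge\delta/2$, so $\zeta^j$ lies in a finite set independent of $\zeta$.

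Increasing $n$, we deduce that $\psi^j=1$ and $\eta^j=1$. Then $\alpha$ is a zero of $f(t,\zeta^j)P_S(t\zeta^{jb})$. By Proposition \ref{prop:marker}(b), it lies in a finite set independent of $\zeta$. But a given $\alpha$ satisfies \eqref{eq:near} for only finitely many $\zeta$. This proves the claim.

By Corollary \ref{cor:wan} and passage to the limit, $L(\psi;t,\zeta,\eta)$ divides $\prod_{j\in\Z/p^n}B(\psi^j;t,\zeta^j,\eta^j)$. For $n$ large, the indices with $\zeta^{j-1}\in\mu_{p^{n_0}}$ satisfy $\psi^j=\psi$ and $\eta^j=\eta$, so their factors multiply to $\Pi(t,\zeta,\eta)$. By the claim, no other factor vanishes at a point satisfying \eqref{eq:near}. Hence $L(\psi;t,\zeta,\eta)$ and $\Pi(t,\zeta,\eta)$ have at least $e_S$ common zeros, and the rank is at most $\lambda$.
\end{proof}

\subsection{A uniform bound for the number of poles}\label{sec:bdd}
\begin{proposition}\label{prop:bdd}
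For every $\psi$, the function $u(\psi)$ has at most $\lambda+\lambda'$ poles.
\end{proposition}
\begin{proof}
We may assume $\psi\ne1$. Let $S$ be the exact set of primes at which $\psi$ ramifies. Choose distinct admissible $\chi,\chi'$ in whose fields $S$ splits. Choose corresponding families $(Q_k;\beta_k)$ and $(Q_k';\beta_k')$ with $Q_k\cap Q_k'=\emptyset$, and an $n_0$ which works for both in Proposition \ref{prop:sep}. Enlarge $\cO$ to contain $\mu_{p^{n_0}}$ and the zeros of $L_S(\psi)$. Below, $\alpha$ runs over these zeros.

Put $\mathbf G=\prod_kG_F$ and $\mathbf H=\prod_kH$. A sequence of maps from $G_F$ to a compact space has a limit, which is a map on $\mathbf G$. In this way $T$ becomes a representation of $\mathbf G$. Let $\Xi$ be the set of characters
\[
\theta=\lim_k\chi_0\,\xi^{\beta_k}\qquad\bigl(\chi_0\in\{1,\chi\},\ \xi\in\mu_{p^{n_0}},\ (\chi_0,\xi)\ne(1,1)\bigr)
\]
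of $\mathbf G$, and define $\Xi'$ similarly. By Proposition \ref{prop:marker}(a), all these characters are distinct. For $\theta\in\Xi\cup\Xi'$, put
\[
W_{\theta,\alpha}=T\otimes(\theta\psi\kappa_\alpha)^{-1},\qquad W_{\theta,\alpha}^\dagger=T\otimes\theta\psi\kappa_\alpha .
\]
After inverting $p$, these are absolutely irreducible and pairwise non-isomorphic. Indeed, by (H.2) it suffices that the twisting characters be distinct. Inertia at $p$ detects $\kappa_\alpha$, so the only possible coincidence is $\theta\theta'\psi^2=1$. Inertia at $Q_k\cup Q_k'$ would then force $(\theta\theta')^2=1$, and hence $\psi=1$.

\emph{Step 1: limit cocycles.} Let $\bM_{\theta,\alpha}$ be the matrix $\bM^{\chi_0}(\psi;\alpha,\xi)$ for the family $(S\cup Q_k;\beta_k)$, or its primed analogue. Let $N_{\theta,\alpha}$ be its kernel and $N_{\theta,\alpha}^\dagger$ the kernel of its transpose. They have the same rank.

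By Proposition \ref{prop:complex}(i), an element of $N_{\theta,\alpha}$ gives a Selmer class modulo $p^m$ for most $k$, compatibly in $m$. Likewise, an element of $N^\dagger_{\theta,\alpha}$ gives dual Selmer classes. Taking limits, we obtain cocycles on $\mathbf G$ with values in $W_{\theta,\alpha}$ and $W_{\theta,\alpha}^\dagger$, which vanish at $(\tau,\tau,\dots)$.

A nonzero element gives a nonzero cocycle. Otherwise, for every $m$, its cocycle modulo $p^m$ would vanish for most $k$. But the map to cocycles modulo $p^m$ is injective on the kernel of the matrix. On the kernel of the transpose, its kernel is dual to $\bigoplus_{\fq\in S}H^2(F_\fq,W_R)$ with $R=\cO/p^m$. This group is killed by $p$, because $\psi$ ramifies at every $\fq\in S$.

\emph{Step 2: choice of two more primes.} The proof of $(*)$ applies to $\mathbf H\subset\mathbf G$. So the image of $\mathbf H$ spans
\[
\bigoplus_{\theta,\alpha}\bigl(\Hom(N_{\theta,\alpha},W_{\theta,\alpha})\oplus\Hom(N^\dagger_{\theta,\alpha},W^\dagger_{\theta,\alpha})\bigr)[1/p].
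\]
A finite product $z$ of commutators in $\mathbf H$ defines a pairing $\langle\,,\rangle_z$ on each $N_{\theta,\alpha}\times N_{\theta,\alpha}^\dagger$. By bilinearity, the resulting tuples of pairings span the space of all tuples. They form a subgroup of this vector space of characteristic zero, so they are Zariski dense in it. We can therefore choose $z_1,z_2$ such that the binary forms
\begin{equation}\label{eq:forms}
\prod_{\theta\in\Xi,\ \alpha}\det\nolimits_{\theta,\alpha}\bigl(w_1\langle\,,\rangle_{z_1}+w_2\langle\,,\rangle_{z_2}\bigr),\qquad
\prod_{\theta\in\Xi',\ \alpha}\det\nolimits_{\theta,\alpha}\bigl(w_1\langle\,,\rangle_{z_1}+w_2\langle\,,\rangle_{z_2}\bigr)
\end{equation}
have no common zero in $\mathbb P^1$. Indeed, this condition is open, and it is satisfied when the first form is a power of $w_1$ and the second is a power of $w_2$.

For each $k$, apply Proposition \ref{prop:rec} to the $k$-th components of $z_1,z_2$ and to all the modules above, modulo $p^m$ for $m\le k$. We obtain a family $(Y_k;\varphi_{1,k},\varphi_{2,k})$ as in \S\ref{sec:sep}, for both $\chi$ and $\chi'$. By Proposition \ref{prop:complex}(ii), we get matrices $\bM_\theta(t,y)$ with $\bM_\theta(\alpha,1)=\bM_{\theta,\alpha}$. Put
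\[
\Phi=\prod_{\theta\in\Xi}\det\bM_\theta,\qquad\Phi'=\prod_{\theta\in\Xi'}\det\bM_\theta .
\]
Let $L$ and $A$ be the limits for $\psi$ and the family $(S\cup Y_k;\varphi_{1,k},\varphi_{2,k})$. All four series lie in the factorial ring $\mathcal R_0=\cO[[t-1,y-1]]$.

\emph{Step 3: no prime factor of $L$ divides both $\Phi$ and $\Phi'$.} Such a factor is a distinguished polynomial in $t-1$, up to a unit. So it vanishes at some $(\alpha,1)$, and hence along a formal curve
\[
t=\alpha,\qquad y_i(s)=1+w_is^a+\cdots\in\overline\Q_p[[s]],\qquad a\geq1,\quad (w_1,w_2)\ne0 .
\]
For some $\theta\in\Xi$, the matrix $\bM_\theta(\alpha,y(s))$ has a kernel vector $\sum_i\mathbf n_is^i$ with $\mathbf n_0\ne0$. The coefficients of $1$ and $s^a$ show that $\bM_\theta(\alpha,1+\epsilon w)$ kills $\mathbf n_0+\epsilon\mathbf n_a$. After scaling, we may assume that $w$, $\mathbf n_0$ and $\mathbf n_a$ are integral over $\cO$.

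Thus, for each $m$ and most $k$, the Selmer class of $\mathbf n_0$ modulo $p^m$ lifts to first order in the direction $-w$. By Proposition \ref{prop:rec}, $\mathbf n_0$ lies in the left kernel of $w_1\langle\,,\rangle_{z_1}+w_2\langle\,,\rangle_{z_2}$. So $w$ is a zero of the first form in \eqref{eq:forms}. The same argument applies to the second form, which is a contradiction.

\emph{Step 4: conclusion.} Put $x=1$ in Proposition \ref{prop:sep}. Multiplication by each of $A\Phi$ and $A\Phi'$ on $\mathcal R_0/(L)$ has rank at most $\lambda$. With $L_1=L/\gcd(L,A)$, this says that $L_1/\gcd(L_1,\Phi)$ and $L_1/\gcd(L_1,\Phi')$ have Weierstrass degree at most $\lambda$. By Step 3, $L_1$ has degree at most $2\lambda$. Setting $y=1$, we see that $L_S(\psi)$ and $A_S(\psi)$ have at least $e_S-\lambda$ common zeros. By \eqref{eq:deg}, at most $\lambda+\lambda'$ poles remain.
\end{proof}

\subsection{Absence of poles}\label{sec:none}
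Put $X=t-1$, and let $\mathcal E$ be the $p$-adic completion of $\Lambda[1/X]$. Its elements are the series $\sum_{n\in\Z}a_nX^n$ with $a_n\in\Z_p$ and $a_n\to0$ as $n\to-\infty$. By \eqref{eq:deg}, $A_S$ is a unit of the local ring $\mathcal E[\cG_S]$.

\begin{proposition}\label{prop:none}
For every $\psi$, the function $u(\psi)$ has no poles.
\end{proposition}
\begin{proof}
Suppose that $\alpha$ is a pole, and enlarge $\cO$ to contain it. Let $S$ be the exact ramification set of $\psi$. Put $W=T\otimes(\psi\kappa_\alpha)^{-1}$ and $W^\dagger=T\otimes\psi\kappa_\alpha$. Let $N$ and $N^\dagger$ be the kernels of the corresponding specialization of $\bM_S$ and of its transpose, and let $r$ be their common rank. As in the previous proof, they embed into the spaces of cocycles on $G_F$ with values in $W$ and $W^\dagger$.

\emph{Step 1: Kolyvagin primes.} Choose $\tau_1\in G_{F^{\rm sol}}$ acting on $T$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $0\ne c\in N$, the set $c(H)$ spans $W[1/p]$. So the set of $h\in H$ with $c(\tau_1h)\in(\tau_1-1)W$ is empty or a coset of a subgroup of infinite index. The same holds for $N^\dagger$, and two such cosets do not cover $H$. By induction we find $g_1,\dots,g_r\in\tau_1H$ such that the evaluation maps
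\begin{equation}\label{eq:ev}
N\longrightarrow(W/(\tau_1-1)W)^r\cong\cO^r,\qquad N^\dagger\longrightarrow(W^\dagger/(\tau_1-1)W^\dagger)^r\cong\cO^r
\end{equation}
are injective.

For each $k$, choose distinct primes $\fq_{1,k},\dots,\fq_{r,k}$ satisfying the condition of Lemma \ref{lem:char}(i), in such a way that suitable Frobenius elements at $\fq_{i,k}$ converge to $g_i$. Let $\varphi_{i,k}$ be the resulting homomorphisms, and put $S_k=S\cup\{\fq_{1,k},\dots,\fq_{r,k}\}$. Write $L$, $\bM$, $A$ for the limits for $\psi$ and this family, and put $I=(x_1-1,\dots,x_r-1)$. We claim that
\begin{equation}\label{eq:order}
A\in I^r,\qquad A(\alpha,x)\notin I^{r+1}.
\end{equation}

For a finite quotient $R$ of $\cO[[\Gamma]]$ and $k$ large, we have $H^2(F_{\fq_{i,k}},W_R)\cong R$. By Proposition \ref{prop:complex}(i), $\bM(t,1)$ has corank at least $r$. This gives the first assertion.

For the second, ``bounded'' will mean bounded independently of $m$, for most $k$. The image of $N^\dagger$ has bounded index in $\Sel_S^\dagger(W^\dagger/p^m)$. By \eqref{eq:ev}, the order of $\Sel_{S_k}^\dagger(W^\dagger/p^m)$ is therefore bounded. A square matrix over a finite ring has kernel and cokernel of equal order. So Proposition \ref{prop:complex}(i) shows that $N/p^m$ has bounded index in $\Sel_{S_k}(W/p^m)$. In particular, $\bM(\alpha,1)$ has corank exactly $r$.

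Suppose that $A(\alpha,x)\in I^{r+1}$. Then the derivative of $\bM(\alpha,x)$ in the direction $(1,\dots,1)$ induces a singular map from the kernel to the cokernel, after inverting $p$. Hence $\bM(\alpha,1+\epsilon,\dots,1+\epsilon)$ kills an integral vector $\mathbf n_0+\epsilon\mathbf n_1$ with $\mathbf n_0\ne0$. For most $k$, the class $c\in\Sel_{S_k}(W/p^m)$ of $\mathbf n_0$ satisfies $(\sum_i\varphi_{i,k})\cup c=0$.

A bounded multiple $c'$ of $c$ lies in $N/p^m$, and so is unramified at the primes $\fq_{i,k}$. At $\fq_{i,k}$, cup product with the totally ramified character $\sum_j\varphi_{j,k}$ is injective on unramified classes. So $c'$ is killed by the first map of \eqref{eq:ev} modulo $p^m$, and it has bounded order. But the order of $c$ tends to infinity with $m$. This proves \eqref{eq:order}.

\emph{Step 2: the pole deforms.} Expand the image of $L_{S_k}/A_{S_k}\in\mathcal E[\cG_{S_k}]$ in powers of $X$, and take the limit of each coefficient. We obtain a formal series $u=\sum_{n\in\Z}u_nX^n$ with $u_n\in\cO[[x-1]]$.

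Let $\eta\in\mu_{p^\infty}^r$ and put $C=\lambda+\lambda'$. By Proposition \ref{prop:bdd}, the specialization of $L_{S_k}/A_{S_k}$ at $\eta$ is $V_k/D_k$, with $V_k\in\cO[\eta][[X]]$ and $D_k$ a distinguished polynomial of degree $C$. Such pairs form a compact set, on which each Laurent coefficient of the quotient is continuous. Hence $u(\eta)$ is a quotient of the same form, and $A(\eta)u(\eta)=L(\eta)$. For the same reason, $u|_{x=1}$ is $u(\psi)$ times a unit of $\cO[[X]]$.

All minors of size $C+1$ of the Hankel matrix $(u_{-i-j-1})_{i,j\ge0}$ thus vanish at every $\eta$, and so are zero. Consequently
\[
\sum_{n<0}u_nX^n=V/D
\]
with $V,D$ coprime polynomials over the fraction field of $\cO[[x-1]]$ and $D$ monic. This ring is noetherian and normal, so $V$ and $D$ have coefficients in it by Fatou's lemma. Then $Du=V+D\sum_{n\ge0}u_nX^n$ lies in $\mathcal R$. We have $A\cdot(Du)=DL$, since this holds at every $\eta$. As $u|_{x=1}$ has a pole at $\alpha$, the polynomial $D$ vanishes at $(t,x)=(\alpha,1)$.

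\emph{Step 3: the contradiction.} Let $D_1$ be a prime factor of $D$ in $\overline\Q_p[[t-\alpha,x-1]]$. Since $D$ is monic, $D_1\notin I$. So $D_1$ is a unit times a Weierstrass polynomial of positive degree in $t-\alpha$. It therefore does not divide the resultant of $V$ and $D$, which is a nonzero series in $x-1$ alone. Hence $D_1\nmid Du$, and we can write $A=D_1A_1$.

From $A\in I^r$ and $D_1\notin I$ we get $A_1\in I^r$. As $D_1(\alpha,1)=0$, it follows that $A(\alpha,x)\in I^{r+1}$. This contradicts \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Write $L_S/A_S=\sum_na_nX^n$ in $\mathcal E[\cG_S]$, with $a_n\in\Z_p[\cG_S]$. By Proposition \ref{prop:none} and \eqref{eq:deg}, every $u(\psi)$ lies in $\cO[[X]]$. So for $n<0$ all characters of $\cG_S$ kill $a_n$, and $a_n=0$.
\end{proof}

\section{Construction of the Euler system}

We now apply the characteristic ideals of \cite{Sa}. For an exact sequence $0\to N\to R^d\to Z\to0$ over a noetherian ring $R$, the ideal ${\rm char}_R(Z)$ is the image of ${\bigcap}^d_RN\to{\bigcap}^d_RR^d=R$. It contains ${\rm Fitt}^0_R(Z)$. If $R$ is Gorenstein, this map is injective, and ${\rm char}_R(Z')\subseteq{\rm char}_R(Z)$ whenever $Z$ is a submodule of a finitely generated module $Z'$. These facts are \cite[Proposition C.7, Lemma C.1, Theorem C.10]{Sa}.

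\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bM_K$ be the image of $\bM_{S(K)}$ over the Gorenstein ring $\Lambda_K$. Its determinant is a nonzerodivisor by \eqref{eq:deg}. So the definition of the Selmer complex gives an exact sequence
\[
0\longrightarrow H^1(F,\bT_K)\longrightarrow H^1_{/f}(\bT_K)\longrightarrow\coker(\bM_K).
\]
Let $Z_K$ be the image of the last map. By Theorem \ref{thm:div},
\[
L_K\in{\rm Fitt}^0_{\Lambda_K}(\coker\bM_K)\subseteq{\rm char}_{\Lambda_K}(\coker\bM_K)\subseteq{\rm char}_{\Lambda_K}(Z_K)={\rm im}({\rm Col}_K).
\]
Since ${\rm Col}_K$ is injective, there is a unique $c_K$ with ${\rm Col}_K(c_K)=L_K$. By \eqref{eq:col}, the maps ${\rm Col}_K$ commute with the transition maps. Hence the norm relations for $(c_K)_K$ follow from Lemma \ref{lem:euler}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Condition (H.4) holds because $L(E/F,1)\neq0$. Condition (H.3) excludes finitely many $p$, and so does (H.2) by \cite{Se72}. Under (H.1), the value of $L_F$ at $t=1$ is a $p$-adic unit times a nonzero rational number independent of $p$. By \cite{N12}, we have $\Sel_p(E/F)=0$ for all but finitely many $p$. So for all but finitely many $p$ satisfying (H.1), both $L_F$ and $A_F$ are units, and (H.5) holds.
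\end{proof}

\appendix
\section{Two lemmas on power series}

The first lemma goes back to Baba\u{\i}cev and to Monsky \cite{Mo}. We include a proof.

\begin{lemma}\label{lem:monsky}
For $f\in\F_p[[x_1-1,\dots,x_n-1]]$, the set $Z(f):=\{\mathbf a\in\Z_p^n\mid f((1+s)^{\mathbf a})=0\}$ is a finite union of submodules.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. By restricting to hyperplanes, it suffices to show that $Z(f)$ lies in finitely many hyperplanes when $f\ne0$. Membership in $Z(f)$ depends only on the line through $\mathbf a$. By compactness of $\mathbb P^{n-1}(\Q_p)$ and a change of basis, we need only consider $\mathbf a=(1,p^m\mathbf b)$ for one large $m$.

Write $f=\sum_j(x_1-1)^jg_j(x_2,\dots,x_n)$. Choose $J$ such that $g_0,\dots,g_J$ generate the ideal of all the $g_j$, and take $p^m>J$. With $s'=s^{p^m}$, we have
\[
f((1+s)^{\mathbf a})=\sum_js^jg_j((1+s')^{\mathbf b}).
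\]
Suppose that the series $g_j((1+s')^{\mathbf b})$ are not all zero. Their least order $o$ in $s'$ is attained for some $j\le J$, and then the coefficient of $s^{j+p^mo}$ in the sum is nonzero. Hence $\mathbf a\in Z(f)$ implies $\mathbf b\in Z(g_j)$ for all $j$. The induction hypothesis applies to a nonzero $g_j$.
\end{proof}

We say that a property holds for \emph{generic} $(\zeta_1,\dots,\zeta_n)\in\mu_{p^\infty}^n$ if it holds whenever the order of each $\zeta_i$ is large enough in terms of $\zeta_1,\dots,\zeta_{i-1}$.

\begin{lemma}\label{lem:generic}
If $g\in\cO[[x_1-1,\dots,x_n-1]]$ has a coefficient of valuation less than $\delta$, then $\ord g(\zeta_1,\dots,\zeta_n)<\delta$ for generic $(\zeta_1,\dots,\zeta_n)$. In particular, a series which vanishes at generic points is zero.
\end{lemma}
\begin{proof}
For $n=1$, Weierstrass preparation shows that $\ord g(\zeta)$ tends to the least valuation of a coefficient as the order of $\zeta$ grows. In general, substitute the variables one at a time.
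\end{proof}

\end{document}
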